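\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Hadamard products of Jacobi--Trudi matrices]{Schubert expansions and Hadamard products of Jacobi--Trudi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal conjectured that all minors of the Hadamard product of two dual Jacobi--Trudi matrices are monomial positive, and Angarone, Kim, Oh, and Soskin proved this for skew shapes containing no $3\times2$ block.
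This paper proves the conjecture for every minor of order at most four, and for a family of coefficients of every minor of arbitrary order.
Both results hold for any number of factors, whose outer shapes may differ.
The proof uses an expansion in equivariant Schubert classes.
We also show that this expansion can have a negative coefficient in order five. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hadamard products of Jacobi--Trudi matrices}
Let $x=(x_1,x_2,\dots)$ be a sequence of variables and $e_n=e_n(x)$ the elementary symmetric function of degree $n$, where $e_0=1$ and $e_n=0$ for $n<0$.
We put $[m]=\{1,\dots,m\}$ and call $p=(p_1,\dots,p_m)\in\Z^m$ \emph{strict} if $p_1>\dots>p_m$.
For strict $p,q\in\Z^m$, we define
\[
E_{p,q}(x)=\bigl(e_{p_i-q_j}(x)\bigr)_{i,j\in[m]}.
\]
When $p_i=\lambda_i-i$ and $q_j=\mu_j-j$, this is the dual Jacobi--Trudi matrix of the skew shape $\lambda/\mu$ in the convention of \cite{AKOS}. Its determinant is the skew Schur function $s_{\lambda'/\mu'}(x)$.

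We denote the Hadamard (entrywise) product of matrices by $*$.
The minors of order $m$ of the Toeplitz matrix $(e_{j-i}(x)e_{j-i}(y))_{i,j\ge0}$ are exactly the determinants
\begin{equation}\label{minor}
\det\bigl(E_{p,q}(x)*E_{p,q}(y)\bigr)
\end{equation}
with strict $p,q\in\Z^m$.
A power series is called \emph{monomial positive} if all its coefficients are nonnegative.

\begin{ex}\label{ex1}
Let $p=(5,4,3,2)$ and $q=(3,2,1,0)$, which correspond to the shape $(2,2,2,2)$. With $c_n=e_n(x)e_n(y)$, the minor \eqref{minor} is
\[
\begin{vmatrix}
c_2&c_3&c_4&c_5\\
c_1&c_2&c_3&c_4\\
1&c_1&c_2&c_3\\
0&1&c_1&c_2
\end{vmatrix}.
\]
Its coefficient of $(x_1x_2x_3x_4)^2(y_1y_2y_3y_4)^2$ is
\[
90^2-3\cdot48^2+28^2+4\cdot12^2-2\cdot6^2-2\cdot4^2+1^2=2445.
\]
\end{ex}

\subsection{Sokal's conjecture}
Mal\'o \cite{Malo} proved that if $\sum a_nt^n$ and $\sum b_nt^n$ are real-rooted polynomials with nonnegative coefficients, then so is $\sum a_nb_nt^n$.
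Hence \eqref{minor} is nonnegative when $x$ and $y$ are finite sequences of nonnegative real numbers.
Sokal proposed the following coefficientwise form of this theorem.

\begin{conj}[Sokal; see {\cite[Conjecture 1.1]{AKOS}}]\label{sokal}
For all $m\ge1$ and all strict $p,q\in\Z^m$, the determinant \eqref{minor} is monomial positive.
\end{conj}

Angarone, Kim, Oh, and Soskin \cite[Theorem 1.3]{AKOS} proved Conjecture \ref{sokal} for the skew shapes containing no $3\times2$ block of cells.
For these shapes they obtained Schur positivity, also for several factors and for Temperley--Lieb immanants.
They pointed out two obstacles to going further.
The determinant for the shape $(2,2,2)$ is not Schur positive, and their sign-reversing involution on lattice paths does not extend beyond a slightly larger class of shapes.

\subsection{Main theorem}
We call a monomial in $x$ \emph{$m$-admissible} if at most one of its exponents belongs to $\{2,3,\dots,m-2\}$.
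Our main result puts no restriction on the shapes.
A stronger statement about each single factor is given in Theorem \ref{main2}.

\begin{thm}\label{main1}
Let $m,k\ge1$, let $p^{(1)},\dots,p^{(k)},q\in\Z^m$ be strict, and let $x^{(1)},\dots,x^{(k)}$ be disjoint sequences of variables. Put
\[
F=\det\bigl(E_{p^{(1)},q}(x^{(1)})*\dots*E_{p^{(k)},q}(x^{(k)})\bigr).
\]
\begin{itemize}
\item[(I)] If $m\le4$, then $F$ is monomial positive. In particular, Conjecture \ref{sokal} holds for all minors of order at most four.
\item[(II)] Let $m$ be arbitrary. If $M_r$ is an $m$-admissible monomial in $x^{(r)}$ for each $r$, then the coefficient of $M_1\cdots M_k$ in $F$ is nonnegative.
\end{itemize}
\end{thm}

\begin{rem}
In Theorem \ref{main1} the factors share their inner shape.
Since $p_i-q_j=(-q_j)-(-p_i)$, transposition gives the same result for factors which share their outer shape.
Thus, for such families with at most four rows, we obtain the determinant case of \cite[Conjecture 1.2]{AKOS}.
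\end{rem}

\begin{rem}
Theorem \ref{main1} is a partial solution of Conjecture \ref{sokal}.
For $m\ge5$, it says nothing about the coefficients outside (II).
Section \ref{five} shows where the method stops.
\end{rem}

\section{Schubert expansions}

We regard the terms of a determinant as a function on the symmetric group $S_m$.
The Hadamard product then becomes the pointwise product of functions.
In this section, we describe a cone of functions which is closed under this product.
The material is standard equivariant Schubert calculus and goes back to Kostant and Kumar \cite{KK} and Graham \cite{Gra}.

We write permutations in one-line notation. We denote the length by $\ell$, the Bruhat order by $\le$, the longest element by $w_0$, and the transposition $(i\ i+1)$ by $s_i$.
We say that $i$ is a \emph{descent} of $u$ if $u(i)>u(i+1)$.
For $t=(t_1,\dots,t_m)$ and $\sigma\in S_m$, put
\[
t_\sigma=(t_{\sigma(1)},\dots,t_{\sigma(m)}),\qquad \Delta(t)=\prod_{i<j}(t_i-t_j).
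\]
Let $\partial_iG=(G(h)-G(h_{s_i}))/(h_i-h_{i+1})$ be the divided difference in the variables $h=(h_1,\dots,h_m)$.
The double Schubert polynomials $\Sch_u(h;t)$ of Lascoux and Sch\"utzenberger are determined by
\begin{equation}\label{schubert}
\Sch_{w_0}=\prod_{i+j\le m}(h_i-t_j),\qquad
\partial_i\Sch_u=\begin{cases}\Sch_{us_i}&\text{if $i$ is a descent of $u$},\\0&\text{otherwise}.\end{cases}
\end{equation}
The polynomial $\Sch_u$ is homogeneous of degree $\ell(u)$, and $\Sch_{\id}=1$.
We use the following two facts (see \cite{AF} for both).
\begin{itemize}
\item[(S1)] We have $\Sch_u(t_\sigma;t)=0$ unless $u\le\sigma$, and
\[
\Sch_u(t_u;t)=\prod_{i<j,\ u(i)>u(j)}(t_{u(i)}-t_{u(j)}).
\]
\item[(S2)] (Graham \cite{Gra}) There are $c_{u,v}^w(t)\in\Z_{\ge0}[t_2-t_1,\dots,t_m-t_{m-1}]$ such that
\[
\Sch_u(t_\sigma;t)\,\Sch_v(t_\sigma;t)=\sum_{w\in S_m}c_{u,v}^w(t)\,\Sch_w(t_\sigma;t)\qquad(\sigma\in S_m).
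\]
\end{itemize}

From now on, $q\in\Z^m$ is a fixed strict sequence, so that $\Delta(q)>0$.

\begin{defn}
For $u\in S_m$ and a function $\varphi$ on $S_m$ with values in a commutative $\R$-algebra, we define
\[
D_u(\varphi)=\sum_{\sigma\in S_m}\sgn(\sigma)\,\Sch_u(q_\sigma;q)\,\varphi(\sigma).
\]
We say that $\varphi:S_m\to\R$ is \emph{Schubert positive} if $D_u(\varphi)\ge0$ for all $u\in S_m$.
\end{defn}

If $\varphi(\sigma)=\prod_ia_{i,\sigma(i)}$, then $D_{\id}(\varphi)=\det(a_{i,j})$.

\begin{lem}\label{product}
The pointwise product of two Schubert positive functions is Schubert positive.
\end{lem}

\begin{proof}
Put $\bar q=q_{w_0}$ and $\xi_v(\sigma)=\Sch_{w_0v}(q_\sigma;\bar q)$ for $v\in S_m$. We first show that
\begin{equation}\label{dual}
D_u(\xi_v)=\delta_{u,v}\,\Delta(q).
\end{equation}
Since $q_\sigma=\bar q_{w_0\sigma}$, (S1) shows that only the $\sigma$ with $u\le\sigma\le v$ contribute to $D_u(\xi_v)$.
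Thus $D_u(\xi_v)=0$ unless $u\le v$.
If $u<v$, then $\Sch_u(h;q)\Sch_{w_0v}(h;\bar q)$ has degree less than $\binom m2$ in $h$, and so its antisymmetrization in $h$ is zero.
If $u=v$, then by (S1) the only contribution is
\[
\sgn(u)\prod_{i<j}(q_{u(i)}-q_{u(j)})=\Delta(q).
\]
This proves \eqref{dual}.

Hence the $\xi_v$ form a basis of the real functions on $S_m$, and every such function satisfies $\varphi=\Delta(q)^{-1}\sum_vD_v(\varphi)\xi_v$.
Thus the Schubert positive functions are the nonnegative linear combinations of the $\xi_v$.
Since $\bar q$ is increasing, (S2) with $t=\bar q$ shows that each product $\xi_v\xi_{v'}$ is such a combination.
\end{proof}

\section{Generalization}

An \emph{index} is a finite, possibly empty, sequence $\alpha=(\alpha_1,\dots,\alpha_N)$ of positive integers.
We call $N$ its \emph{length} and put $x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}$.
We denote by $\alpha^{[l]}$ the index obtained by deleting $\alpha_l$.

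\begin{defn}
For $u\in S_m$ and any $p\in\Z^m$, not necessarily strict, we define the symmetric function
\[
D_u(p)=\sum_{\sigma\in S_m}\sgn(\sigma)\,\Sch_u(q_\sigma;q)\prod_{i=1}^me_{p_i-q_{\sigma(i)}}(x).
\]
We denote its coefficient of $x^\alpha$ by $D_u(p;\alpha)$.
When the dependence on $q$ matters, we write $D_u^{q}(p)$.
\end{defn}

By symmetry, every coefficient of $D_u(p)$ is of the form $D_u(p;\alpha)$.
For strict $p$, we have $D_{\id}(p)=\det E_{p,q}(x)$.
The following theorem extends the monomial positivity of this determinant to the other $u$.

\begin{thm}\label{main2}
Let $p,q\in\Z^m$ be strict, $u\in S_m$, and $\alpha$ an index. Then $D_u(p;\alpha)\ge0$ in each of the following cases:
\begin{itemize}
\item[(I)] $m\le4$;
\item[(II)] $x^\alpha$ is $m$-admissible.
\end{itemize}
\end{thm}

\begin{ex}
Let $p=(3,2,1)$, $q=(2,1,0)$, and $u=213$. Then $\Sch_u=h_1-t_1$, and
\[
D_u(p)=e_1e_2-2e_3=m_{(2,1)}+m_{(1,1,1)}=s_{(2,1)}-s_{(1,1,1)},
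\]
where $m_\lambda$ is the monomial symmetric function.
Thus $D_u(p)$ need not be Schur positive.
\end{ex}

Our induction passes through sequences $p$ which are not strict.

\begin{defn}
We say that $p\in\Z^m$ is \emph{almost strict} if
\[
p_i-p_j\ge j-i-1\qquad(1\le i<j\le m).
\]
\end{defn}

An almost strict sequence is weakly decreasing.
For $S\subset[m]$, let $\one_S\in\{0,1\}^m$ be its indicator vector.
If $p$ is strict, then $p-\one_S$ is almost strict.

\section{Proof of the Main Theorem}

\subsection{Recursive relations}

\begin{lem}\label{recursion}
Let $p\in\Z^m$, $u\in S_m$, and let $\alpha$ be an index of length $N$.
\begin{itemize}
\item[(I)] If $N=0$ and $p$ is weakly decreasing, then $D_u(p;\alpha)\ge0$.
\item[(II)] For each $l\in[N]$, we have
\[
D_u(p;\alpha)=\sum_{S\subset[m],\ |S|=\alpha_l}D_u(p-\one_S;\alpha^{[l]}).
\]
\item[(III)] Suppose that $p_i=p_{i+1}$. If $i$ is not a descent of $u$, then $D_u(p)=0$. If $i$ is a descent of $u$, then
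\[
D_u(p;\alpha)=\sum_{l=1}^N\ \sum_{\substack{S\subset[m],\ |S|=\alpha_l\\ i\notin S,\ i+1\in S}}D_{us_i}(p-\one_S;\alpha^{[l]}).
\]
\item[(IV)] Suppose that $m=4$, $p_1=p_2$, $p_3=p_4$, and that $1$ and $3$ are descents of $u$. Then $D_u(p;\alpha)$ is a sum of terms of the form
\[
D_{us_1s_3}\bigl(p-(0,1,0,1)-\one_S;\beta\bigr),
\]
where $S\subset[4]$ and $\beta$ is an index of length less than $N$.
\end{itemize}
\end{lem}

\begin{proof}
The constant term of $\prod_ie_{p_i-q_{\sigma(i)}}$ vanishes unless $p=q_\sigma$.
For weakly decreasing $p$, this forces $\sigma=\id$.
Since $\Sch_u(q;q)=\delta_{u,\id}$ by (S1), we obtain (I).

For the other assertions, we may set $x_l=0$ for $l>N$.
For functions $g_1,\dots,g_m:\Z\to\R[x_1,\dots,x_N]$, which we call rows, put
\[
D_u[g_1,\dots,g_m]=\sum_{\sigma\in S_m}\sgn(\sigma)\,\Sch_u(q_\sigma;q)\prod_{r=1}^mg_r(q_{\sigma(r)}).
\]
This is multilinear in the rows.
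If $i$ is not a descent of $u$, then $\Sch_u$ is symmetric in $h_i$ and $h_{i+1}$, and so $D_u$ is alternating in $g_i$ and $g_{i+1}$.
Let $e_n^{(l)}$ be $e_n$ with $x_l=0$, and define the rows $f_n(h)=e_{n-h}$ and $f_n^{(l)}(h)=e^{(l)}_{n-h}$. Then
\begin{equation}\label{split}
D_u(p)=D_u[f_{p_1},\dots,f_{p_m}],\qquad f_n=f_n^{(l)}+x_lf^{(l)}_{n-1}.
\end{equation}
This gives (II) and the first assertion of (III).

For all integers $a,b$, we have $b\,e_b=\sum_lx_le^{(l)}_{b-1}$, and hence
\[
b\,e_ae_b=\sum_{l=1}^Nx_l\bigl(e_a^{(l)}e_{b-1}^{(l)}+x_le_{a-1}^{(l)}e_{b-1}^{(l)}\bigr).
\]
Subtracting the same identity with $a$ and $b$ exchanged, we obtain
\begin{equation}\label{ballot}
(b-a)\,e_ae_b=\sum_{l=1}^Nx_l\bigl(e_a^{(l)}e_{b-1}^{(l)}-e_{a-1}^{(l)}e_b^{(l)}\bigr),
\end{equation}
which is a form of the classical ballot theorem.

Let $i$ be a descent of $u$ and $g_i=g_{i+1}=f_n$, the other rows being arbitrary.
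Pairing $\sigma$ with $\sigma s_i$ and using \eqref{schubert}, we find
\[
D_u[g_1,\dots,g_m]=\frac12\sum_{\sigma\in S_m}\sgn(\sigma)\,\Sch_{us_i}(q_\sigma;q)\,(q_{\sigma(i)}-q_{\sigma(i+1)})\prod_{r=1}^mg_r(q_{\sigma(r)}).
\]
We apply \eqref{ballot} with $a=n-q_{\sigma(i)}$ and $b=n-q_{\sigma(i+1)}$.
Since $D_{us_i}$ is alternating in the rows $i$ and $i+1$, the two terms of \eqref{ballot} contribute equally. Therefore
\begin{equation}\label{wall}
D_u[\dots,f_n,f_n,\dots]=\sum_{l=1}^Nx_l\,D_{us_i}[\dots,f_n^{(l)},f_{n-1}^{(l)},\dots].
\end{equation}
In the $l$-th summand, we expand the other rows by \eqref{split}. Taking the coefficient of $x^\alpha$ gives (III).

For (IV), we apply \eqref{wall} with $i=1$ and then with $i=3$. This gives
\[
D_u(p)=\sum_{l,l'=1}^Nx_lx_{l'}\,D_{us_1s_3}\bigl[f^{(l)}_{p_1},f^{(l)}_{p_2-1},f^{(l')}_{p_3},f^{(l')}_{p_4-1}\bigr].
\]
A summand with $l=l'$ contributes either zero or a term of the required form with $S=\emptyset$ and $\beta=\alpha^{[l]}$.
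If $l\ne l'$, we expand the first two rows in $x_{l'}$ and the last two rows in $x_l$, as in \eqref{split}.
This gives terms of the required form, where $\beta$ is $\alpha$ with $\alpha_l$ and $\alpha_{l'}$ deleted.
\end{proof}

\subsection{Admissible monomials}

\begin{lem}\label{extreme}
Suppose that no entry of $\alpha$ belongs to $\{2,\dots,m-2\}$. Then $D_u(p;\alpha)\ge0$ for all $u\in S_m$ and all almost strict $p$.
\end{lem}

\begin{proof}
We argue by induction on the length $N$ of $\alpha$, starting from Lemma \ref{recursion} (I).
Let $N\ge1$.
If $p$ is strict, then Lemma \ref{recursion} (II) and the induction hypothesis apply.

Otherwise $p_i=p_{i+1}$ for some $i$, and we use Lemma \ref{recursion} (III).
The sets $S$ appearing there satisfy $1\le|S|\le m-1$.
By the assumption on $\alpha$, they are $\{i+1\}$ or $[m]\setminus\{i\}$.
It is enough to show that $p-\one_S$ is almost strict for these two sets.

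Put $\nu_j=p_j+j$. Then $p$ is almost strict if and only if
\begin{equation}\label{nu}
\nu_{j'}-\nu_j\le1\qquad(j<j').
\end{equation}
We have $\nu_{i+1}=\nu_i+1$.
Subtracting $\one_{\{i+1\}}$ replaces $\nu_{i+1}$ by $\nu_i$.
Up to a common shift of all entries, subtracting $\one_{[m]\setminus\{i\}}$ replaces $\nu_i$ by $\nu_{i+1}$.
In both cases an entry is replaced by a copy of an adjacent entry, and this preserves \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (II)]
If no entry of $\alpha$ belongs to $\{2,\dots,m-2\}$, then Lemma \ref{extreme} applies.
Otherwise there is exactly one such entry $\alpha_l$.
We apply Lemma \ref{recursion} (II) to this entry, and Lemma \ref{extreme} to each resulting term.
\end{proof}

Every monomial is $m$-admissible when $m\le3$. Thus only the case $m=4$ of Theorem \ref{main2} remains.

\subsection{The case of order four}
In this subsection, $m=4$. We put
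\[
\gamma(p)=(\gamma_1,\gamma_2,\gamma_3)=(p_1-p_2,\,p_2-p_3,\,p_3-p_4).
\]
An almost strict $p$ is of one of three kinds:
\begin{itemize}
\item $p$ is strict;
\item one entry of $\gamma(p)$ is zero and the other two are positive;
\item $\gamma(p)=(0,\gamma_2,0)$ with $\gamma_2\ge2$.
\end{itemize}
Conversely, all these sequences are almost strict.
If $\one_S=(\varepsilon_1,\dots,\varepsilon_4)$, then
\begin{equation}\label{gaps}
\gamma(p-\one_S)=(\gamma_1-\varepsilon_1+\varepsilon_2,\ \gamma_2-\varepsilon_2+\varepsilon_3,\ \gamma_3-\varepsilon_3+\varepsilon_4).
\end{equation}
We first treat the permutations outside the set
\[
B=\{2413,\ 2431,\ 4213,\ 4231,\ 3412,\ 3421,\ 4312,\ 4321\}.
\]

\begin{lem}\label{good}
If $u\in S_4\setminus B$, then $D_u(p;\alpha)\ge0$ for all almost strict $p$ and all indices $\alpha$.
\end{lem}

\begin{proof}
Let $u\notin B$. We need two properties of $B$.
\begin{itemize}
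\item[(a)] If $i$ is a descent of $u$, then $us_i\notin B$.
\item[(b)] If $2$ is a descent of $u$, then $1$ and $3$ are not both descents of $us_2$.
\end{itemize}
For (a), we list all ways of exchanging an adjacent increasing pair in an element of $B$:
\begin{gather*}
2413\to4213,\,2431;\qquad 4213,\,2431\to4231;\\
3412\to4312,\,3421;\qquad 4231,\,4312,\,3421\to4321.
\end{gather*}
All results belong to $B$.
For (b), the permutations $v$ with $v(1)>v(2)<v(3)>v(4)$ are $2143$, $3142$, $3241$, $4132$, $4231$.
The corresponding $vs_2$ are $2413$, $3412$, $3421$, $4312$, $4321$, and these belong to $B$.

We now argue by induction on the length of $\alpha$, for all $u\notin B$ simultaneously.
The empty index is covered by Lemma \ref{recursion} (I), and strict $p$ by Lemma \ref{recursion} (II).
For the other $p$, Lemma \ref{recursion} (III) allows us to assume that every $i$ with $\gamma_i=0$ is a descent of $u$.

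Suppose that exactly one $\gamma_i$ is zero.
By \eqref{gaps}, the sequences $p-\one_S$ in Lemma \ref{recursion} (III) satisfy
\begin{equation}\label{cases}
\gamma(p-\one_S)=
\begin{cases}
(1,\ \gamma_2-1+\varepsilon_3,\ \gamma_3-\varepsilon_3+\varepsilon_4)&(i=1),\\
(\gamma_1-\varepsilon_1,\ 1,\ \gamma_3-1+\varepsilon_4)&(i=2),\\
(\gamma_1-\varepsilon_1+\varepsilon_2,\ \gamma_2-\varepsilon_2,\ 1)&(i=3).
\end{cases}
\end{equation}
All entries are nonnegative.
At most one of them is zero, except when $i=2$ and $\gamma(p-\one_S)=(0,1,0)$.
In this exceptional case, $D_{us_2}(p-\one_S)=0$ by (b) and Lemma \ref{recursion} (III).
All other terms are nonnegative by (a) and the induction hypothesis.

Finally, suppose that $\gamma(p)=(0,\gamma_2,0)$ with $\gamma_2\ge2$.
Then $p-(0,1,0,1)$ is strict, and so all sequences in Lemma \ref{recursion} (IV) are almost strict.
Again (a) and the induction hypothesis apply.
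\end{proof}

\begin{lem}\label{skew}
If $u\in B\setminus\{2413\}$ and $p$ is strict, then $D_u(p)$ is monomial positive.
\end{lem}

\begin{proof}
For each such $u$, there are $r,r'\ge1$ with $r+r'=4$ and $u([r])=\{r'+1,\dots,4\}$.
Indeed, we can take $r=1$ if $u(1)=4$, $r=2$ for $3412$ and $3421$, and $r=3$ for $2431$.
Define $u'\in S_r$ and $u''\in S_{r'}$ by $u'(i)=u(i)-r'$ and $u''(i)=u(r+i)$. Then
\begin{align*}
\Sch_u(h;t)={}&\prod_{i\le r,\ j\le r'}(h_i-t_j)\\
&\times\Sch_{u'}(h_1,\dots,h_r;t_{r'+1},\dots,t_4)\,\Sch_{u''}(h_{r+1},\dots,h_4;t_1,\dots,t_{r'}).
\end{align*}
This holds for $u=w_0$ by \eqref{schubert}. The general case follows by applying the operators $\partial_i$ with $i\ne r$, which commute with multiplication by the first product.

At $(h;t)=(q_\sigma;q)$, the first product vanishes unless $\sigma([r])=\{r'+1,\dots,4\}$.
For such $\sigma$, it equals $(-1)^{rr'}\prod_{a\le r'<b}(q_a-q_b)$.
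Moreover $\sgn(\sigma)=(-1)^{rr'}\sgn(\sigma')\sgn(\sigma'')$, with $\sigma'$ and $\sigma''$ defined in the same way as $u'$ and $u''$. Hence
\[
D_u^q(p)=\prod_{a\le r'<b}(q_a-q_b)\cdot D_{u'}^{(q_{r'+1},\dots,q_4)}(p_1,\dots,p_r)\cdot D_{u''}^{(q_1,\dots,q_{r'})}(p_{r+1},\dots,p_4).
\]
The last two factors have order at most three, and so they are monomial positive by Theorem \ref{main2} (II).
\end{proof}

For $u=2413$, the induction leaves one family of coefficients, which we estimate directly.

\begin{lem}\label{inequality}
Let $L,\rho\ge0$ be integers. For positive integers $i,j$, put
\[
W_{L,\rho}(i,j)=\sum_{a=0}^L\frac1{a!\,(a+i)!\,(L-a)!\,(L-a+j+2)!\,(2a+i+\rho)}.
\]
If $i>j$, then $W_{L,\rho}(i,j)\ge W_{L,\rho}(j,i)$.
\end{lem}

\begin{proof}
Put
\[
w(a)=\frac1{a!\,(L-a)!\,(a+i+2)!\,(L-a+j+2)!},\qquad
g(a,A)=\frac{(A+1)(A+2)}{a+A+\rho},
\]
where $w(a)=0$ unless $0\le a\le L$, and $g$ is considered for integers $a\ge0$ and $A\ge1$.
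Let $C=\sum_aw(a)$.
Let $X$ and $Y$ be random variables taking the value $a$ with probabilities $w(a)/C$ and $w(L-a)/C$, respectively. Then
\begin{equation}\label{expect}
W_{L,\rho}(i,j)=C\,\mathbb{E}[g(X,X+i)],\qquad W_{L,\rho}(j,i)=C\,\mathbb{E}[g(Y,Y+j)].
\end{equation}

Put $\delta=i-j$. The two ratios
\begin{align*}
\frac{w(L-a)}{w(a)}&=\frac{(a+i+2)!}{(a+j+2)!}\cdot\frac{(L-a+j+2)!}{(L-a+i+2)!}&&(0\le a\le L),\\
\frac{w(a-\delta)}{w(L-a)}&=\frac{a!}{(a-\delta)!}\cdot\frac{(L-a)!}{(L-a+\delta)!}&&(\delta\le a\le L)
\end{align*}
are increasing in $a$.
In the second ratio, the numerator vanishes for $a<\delta$ and the denominator vanishes for $a>L$.
Hence each of $w(L-a)-w(a)$ and $w(a-\delta)-w(L-a)$ changes sign at most once on $\Z$, from negative to positive.
Each has total sum zero, and so all its partial sums from the left are nonpositive.
Thus the distribution functions of $X$, $Y$, and $X+\delta$ are ordered.
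Realizing $X$ and $Y$ as quantile functions of one uniform random variable, we may assume that
\[
X\le Y\le X+\delta.
\]

The function $g(a,A)$ is decreasing in $a$.
It is weakly increasing in $A$, because $g(a,A+1)\ge g(a,A)$ is equivalent to $A+2(a+\rho)\ge1$.
Since $X+i\ge Y+j\ge1$, we obtain
\[
g(X,X+i)\ge g(Y,X+i)\ge g(Y,Y+j).
\]
Together with \eqref{expect}, this proves the lemma.
\end{proof}

\begin{lem}\label{critical}
If $\gamma(p)=(1,1,1)$ and all entries of $\alpha$ are equal to $2$, then $D_{2413}(p;\alpha)\ge0$.
\end{lem}

\begin{proof}
By \eqref{schubert}, we have
\[
\Sch_{2413}=\partial_1\partial_3\partial_2\Sch_{w_0}=(h_1-t_1)(h_2-t_1)(h_1+h_2-t_2-t_3).
\]
At $(q_\sigma;q)$, this vanishes unless $\{\sigma(1),\sigma(2)\}$ is $\{2,4\}$ or $\{3,4\}$.
Put $q_{ab}=q_a-q_b$, and denote by $[ab|cd]$ the minor of $E_{p,q}(x)$ with rows $a,b$ and columns $c,d$. Then
\begin{equation}\label{twoterm}
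D_{2413}(p)=q_{12}q_{13}q_{14}q_{24}q_{34}
\left(\frac{[12|24]\,[34|13]}{q_{24}\,q_{13}}-\frac{[12|34]\,[34|12]}{q_{34}\,q_{12}}\right).
\end{equation}

Let $N$ be the length of $\alpha$.
By homogeneity, we may assume that $\sum_a(p_a-q_a)=2N$.
Since $\sum_ap_a$ is even, so is $\sum_aq_a$. Hence
\[
i=\frac{q_{13}+q_{24}}2,\qquad j=\frac{q_{12}+q_{34}}2,\qquad
\kappa=\frac{|q_{13}-q_{24}|}2=\frac{|q_{12}-q_{34}|}2
\]
are integers, and $i>j\ge1$.

Since $p_1-p_2=p_3-p_4=1$, each minor in \eqref{twoterm} has the form $e_se_{s+d-1}-e_{s-1}e_{s+d}$, where $d$ is the difference $q_{ab}$ of its two columns.
Consider a monomial of degree $2s+d-1$ whose exponents are at most $2$, with exactly $R-1$ exponents equal to $1$.
Its coefficient in this minor is
\begin{equation}\label{two}
\binom{R-1}{(R-d)/2}-\binom{R-1}{(R-d)/2-1}=\frac dR\binom R{(R-d)/2}.
\end{equation}

We compute the coefficient of $x^\alpha$ in the first quotient of \eqref{twoterm}.
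Each $x_l^2$ is taken entirely from $[12|24]$, entirely from $[34|13]$, or as one factor $x_l$ from each.
Let $n_+$, $n_-$, and $R-1$ be the numbers of variables of these three kinds.
The degree of $[12|24]$ exceeds that of $[34|13]$ by $2j+4$, and so $n_+-n_-=j+2$.
By \eqref{two}, the coefficient is
\[
\sum_{\substack{n_++n_-+R=N+1\\ n_+-n_-=j+2}}
\frac{N!}{n_+!\,n_-!\,(R-1)!}\cdot\frac1{R^2}\binom R{(R-i-\kappa)/2}\binom R{(R-i+\kappa)/2},
\]
where $n_\pm\ge0$, $R\ge1$, and a binomial coefficient with a nonintegral lower entry is zero.

The product of the two binomial coefficients counts the nearest-neighbour walks of length $R$ in $\Z^2$ from the origin to $(i,\kappa)$.
Indeed, the sum and the difference of the coordinates move by arbitrary pairs of signs.
Counting the same walks by their numbers of steps in the four directions, we find that this product equals
\[
\sum_{\substack{a,c\ge0\\2a+i+2c+\kappa=R}}\frac{R!}{a!\,(a+i)!\,c!\,(c+\kappa)!}.
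\]
Put $K=(N-1-i-j-\kappa)/2$, so that $a+c+n_-=K$.
The coefficient is then
\[
N!\sum_{c=0}^K\frac{W_{K-c,\,2c+\kappa}(i,j)}{c!\,(c+\kappa)!},
\]
which is understood to be zero unless $K\in\Z_{\ge0}$.

For the second quotient of \eqref{twoterm}, the degree difference is $2i+4$ and the column differences are $j\pm\kappa$.
Its coefficient is therefore given by the same formula with $i$ and $j$ exchanged, and $K$ is unchanged.
Now Lemma \ref{inequality} completes the proof.
\end{proof}

\begin{lem}\label{last}
If $p$ is almost strict and $\gamma(p)\ne(1,0,1)$, then $D_{2413}(p;\alpha)\ge0$ for all indices $\alpha$.
\end{lem}

\begin{proof}
The only descent of $2413$ is $2$.
Thus $D_{2413}(p)=0$ if $\gamma_1=0$ or $\gamma_3=0$.

Suppose that $\gamma_2=0$.
Since $\gamma(p)\ne(1,0,1)$, the second line of \eqref{cases} is never $(0,1,0)$.
Hence Lemma \ref{recursion} (III) expresses $D_{2413}(p;\alpha)$ as a sum of terms $D_{2143}(p';\beta)$ with $p'$ almost strict.
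These are nonnegative by Lemma \ref{good}.

For strict $p$, we argue by induction on the length of $\alpha$, starting from Lemma \ref{recursion} (I).
By \eqref{gaps}, the equality $\gamma(p-\one_S)=(1,0,1)$ holds only if $\gamma(p)=(1,1,1)$ and $S=\{1,2\}$.
If $\gamma(p)\ne(1,1,1)$, we apply Lemma \ref{recursion} (II) to any entry of $\alpha$.
If $\gamma(p)=(1,1,1)$ and some entry of $\alpha$ differs from $2$, we apply it to that entry.
In both cases, every resulting term is nonnegative by the induction hypothesis or by the two preceding paragraphs.
The remaining case is Lemma \ref{critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (I) and Theorem \ref{main1}]
For $m\le3$, Theorem \ref{main2} (I) is contained in Theorem \ref{main2} (II).
For $m=4$, it follows from Lemmas \ref{good}, \ref{skew}, and \ref{last}.

We now deduce Theorem \ref{main1}.
Let $M_r$ be a monomial in $x^{(r)}$ for each $r$, and suppose that $m\le4$ or that every $M_r$ is $m$-admissible.
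Let $\varphi_r(\sigma)$ be the coefficient of $M_r$ in
\[
\prod_{i=1}^me_{p^{(r)}_i-q_{\sigma(i)}}(x^{(r)}).
\]
Each $\varphi_r$ is Schubert positive by Theorem \ref{main2}, and so is $\varphi_1\cdots\varphi_k$ by Lemma \ref{product}.
The coefficient of $M_1\cdots M_k$ in $F$ is
\[
\sum_{\sigma\in S_m}\sgn(\sigma)\,\varphi_1(\sigma)\cdots\varphi_k(\sigma)=D_{\id}(\varphi_1\cdots\varphi_k)\ge0.\qedhere
\]
\end{proof}

\section{Higher orders}

\subsection{Products of Bessel kernels}
Theorem \ref{main1} (II) gives a coefficientwise total positivity result of all orders for the modified Bessel functions, which are defined by
\[
e^{s(z+z^{-1})}=\sum_{n\in\Z}I_n(2s)z^n.
\]

\begin{cor}
For all $m,k\ge1$ and all strict $p^{(1)},\dots,p^{(k)},q\in\Z^m$, the power series
\[
\det\Bigl(\prod_{r=1}^kI_{p^{(r)}_i-q_j}(2s_r)\Bigr)_{i,j\in[m]}
\]
in $s_1,\dots,s_k$ has nonnegative coefficients.
\end{cor}

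\begin{proof}
We may assume that $m\ge2$.
For $n\in\Z^m$ and $d\ge0$, define $a$ and $b$ by $a+b=d$ and $a-b=\sum_in_i$.
The coefficient of $s^d$ in $\prod_iI_{n_i}(2s)$ is zero unless $a,b\in\Z_{\ge0}$.
In that case, it is $1/(a!\,b!)$ times the coefficient of $\prod_iz_i^{n_i+b}$ in
\[
e_1(z_1,\dots,z_m)^a\,e_{m-1}(z_1,\dots,z_m)^b.
\]
Expanding $\prod_{i,l}(1+z_ix_l)$ in two ways, we see that the latter coefficient is the coefficient of $x^\alpha$ in $\prod_ie_{n_i+b}(x)$, where $\alpha$ consists of $a$ entries $1$ and $b$ entries $m-1$.
This monomial is $m$-admissible.
For $n=p^{(r)}-q_\sigma$, the numbers $a$ and $b$ do not depend on $\sigma$.
Thus the assertion follows from Theorem \ref{main1} (II), after shifting each $p^{(r)}$ by the corresponding $(b,\dots,b)$.
\end{proof}

\subsection{Failure of Schubert positivity in order five}\label{five}
The bound $m\le4$ in Theorem \ref{main2} (I) is sharp.
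Let
\[
p=(6,5,4,3,2),\qquad q=(4,3,2,1,0),\qquad u=35124.
\]
We have
\[
\Sch_u=(h_1+h_2-t_3-t_4)\prod_{i=1}^2(h_i-t_1)(h_i-t_2).
\]
At $(q_\sigma;q)$, this equals $-24$ if $\{\sigma(1),\sigma(2)\}=\{3,5\}$, equals $-144$ if $\{\sigma(1),\sigma(2)\}=\{4,5\}$, and vanishes otherwise.
In five variables, the Laplace expansion along the first two rows gives
\[
D_u(p)=24\,e_1e_4e_5-144\,e_5^2.
\]
Hence
\[
D_u\bigl(p;(2,2,2,2,2)\bigr)=24\cdot5-144=-24.
\]
This is not a counterexample to Conjecture \ref{sokal}, since Schubert positivity of the factors is only a sufficient condition.
It shows that the remaining coefficients for $m\ge5$ cannot all be treated by Lemma \ref{product} alone.

\end{document}
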